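\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\sv}{\mathsf{v}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Vertical Kronecker indices and degrees of invariant polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Izosimov and Kozlov showed that the vertical Kronecker indices of a Lie algebra representation bound the degrees of its invariants from below. They also characterized the case of equality, in terms of the differentials of the invariants and in terms of free generation. We give a short self-contained proof of these results. Its main step is the computation of one determinant on a generic two-dimensional plane.
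\end{abstract}

\tableofcontents

\section{Introduction}

Jordan--Kronecker invariants came to Lie theory from the study of compatible Poisson brackets. They were defined for Lie algebras by A.~Bolsinov and P.~Zhang \cite{BZ}, and for representations by A.~Bolsinov, A.~Izosimov and I.~Kozlov \cite{BIK}. A representation $\rho:\g\to\gl(V)$ gives operators $R_x:\g\to V$, $\xi\mapsto\rho(\xi)x$, and the invariants in question are the sizes of the blocks in the normal form of a generic pair $R_a,R_b$. The main results of \cite{BIK} concern the heights $\sv_1\le\dots\le\sv_q$ of the vertical blocks. These numbers bound the degrees of independent invariants $f_1,\dots,f_q$ from below (Theorem~\ref{thm1} of this note). For homogeneous $f_i$, the bounds are attained precisely when the differentials $df_i$ are dependent only in codimension $\ge2$ (Theorem~\ref{thm2}). In the absence of proper semi-invariants, this happens precisely when the $f_i$ generate all invariants (Theorem~\ref{thm3}).

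The only earlier proof known to us is the original one. It factors the operator $\Lambda^rR_x$, where $r$ is the generic rank, into three parts that correspond to the three types of blocks. To find their degrees, it identifies the scalar part with the characteristic polynomial of the pencil, estimates the other two by means of the pencil and its dual, and shows by a count of all blocks that both estimates are sharp. The passage to free generation then relies on a theorem of D.~Panyushev, A.~Premet and O.~Yakimova \cite{PPY} and a proposition of A.~Joseph and D.~Shafrir \cite{JS}.

The proof below uses only the vertical blocks. On a generic plane $sa+tb$, each $df_i$ is a combination of $q$ explicit covectors, one for each such block, and the coefficient $\mu_{ij}(s,t)$ has degree $\deg f_i-\sv_j$. The lower bounds hold because the matrix $(\mu_{ij})$ is non-degenerate. Its determinant is the restriction to the plane of the greatest common divisor $\Delta$ of the Jacobian minors of the $f_i$, so that
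\[
\deg\Delta=\sum\deg f_i-\sum\sv_i .
\]
This settles the case of equality. Free generation then follows from Cramer's rule and Euler's identity, and the converse from the chain rule. Apart from the normal form theorem, which is needed to define the $\sv_i$, we use only textbook facts: unique factorization, the Nullstellensatz, dimension of varieties, and the Jacobian criterion. The sources of individual steps are indicated in the remarks.

All spaces and Lie algebras are complex and finite-dimensional. The statements in \cite{BIK} do not mention homogeneity of the $f_i$, but two of the implications are false without it (Example~\ref{ex}). We assume it for those two implications only.

\section{Vertical blocks of a pair of linear maps}

We begin with the part of the classical normal form theorem that will be needed.

\begin{theorem}[Kronecker {\cite[Ch.~XII]{Gant}}]
Let $A,B:U\to V$ be linear maps. In suitable bases of $U$ and $V$, the matrix of $sA+tB$ is block-diagonal, and each block is of one of three types:
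\begin{enumerate}
\item a Jordan block, which is square and has non-zero determinant in $\C[s,t]$;
\item a vertical block, which has size $\sv\times(\sv-1)$ for some $\sv\ge1$ and equals
\[
\begin{pmatrix}-t&&\\ s&\ddots&\\ &\ddots&-t\\ &&s\end{pmatrix};
\]
\item a horizontal block, which is the transpose of a vertical one.
\end{enumerate}
\end{theorem}

The heights $\sv_1\le\dots\le\sv_q$ of the vertical blocks are the \emph{vertical indices} of the pair. A block of height $1$ is a zero row. Over the field $\C(s,t)$, the rows of a Jordan or horizontal block are independent, while a vertical block has rank $\sv-1$. Hence $q=\dim V-\rk(sA+tB)$.

Let $e_{j,0},\dots,e_{j,\sv_j-1}\in V^*$ be the coordinates that correspond to the rows of the $j$-th vertical block, and put
\[
u_j(s,t)=\sum_{k=0}^{\sv_j-1}s^{\sv_j-1-k}\,t^k\,e_{j,k}.
\]

\begin{lemma}\label{kernel}
The $V^*$-valued polynomial solutions $y(s,t)$ of $(sA+tB)^*y=0$ are the sums $y=\sum_j\mu_ju_j$ with $\mu_j\in\C[s,t]$. If $\deg y\le d-1$, then $\deg\mu_j\le d-\sv_j$. If $y$ is homogeneous of degree $d-1$, then $\mu_j$ is homogeneous of degree $d-\sv_j$. (A polynomial of negative degree is zero.)
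\end{lemma}

\begin{proof}
The system splits into blocks. On a block with independent rows, the components of $y$ vanish. On a vertical block of height $\sv$, the equations are $sy_{k+1}=ty_k$, that is, $s^ky_k=t^ky_0$ for all $k\le\sv-1$. The last of these shows that $y_0=s^{\sv-1}\mu$ for a polynomial $\mu$, and then $y_k=s^{\sv-1-k}t^k\mu$. The claims on degrees follow from $\mu=y_0/s^{\sv-1}$.
\end{proof}

\begin{remark}
This lemma is classical. The $u_j$ form a minimal basis in the sense of G.~Forney \cite{Forney}; see also \cite{Gant,Kozlov}.
\end{remark}

\section{Vertical indices and invariants of a representation}

In this section we recall the definitions from \cite{BIK} and fix notation. Let $\rho:\g\to\gl(V)$ be a representation, and let $R_x(\xi)=\rho(\xi)x$. Put
\[
r=\max_{x\in V}\rk R_x,\qquad q=\dim V-r .
\]
Thus $q$ is the codimension of a generic orbit. A point $x$ is \emph{regular} if $\rk R_x=r$.

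By Lemma~\ref{kernel}, the homogeneous solutions of $R_{sa+tb}^*\,y=0$ of degree $k$ form a space of dimension $\sum_j\max(0,k+2-\sv_j)$. These dimensions, for $k<\dim V$, determine the vertical indices of the pair $R_a,R_b$. They are coranks of matrices that depend linearly on $(a,b)$, so they are constant on a non-empty Zariski open subset of $V\times V$. We call pairs from this subset \emph{generic}.

\begin{definition}
The \emph{vertical indices} $\sv_1\le\dots\le\sv_q$ of $\rho$ are those of $R_a,R_b$ for a generic pair $(a,b)$. There are $q$ of them, since $a$ can be taken regular.
\end{definition}

\begin{definition}
The \emph{fundamental semi-invariant} $\mathsf p_\rho$ is the greatest common divisor of the $r\times r$ minors of $R_x$. The set $\Sing_1$ is the common zero set of the quotients of these minors by $\mathsf p_\rho$.
\end{definition}

A family of polynomials is coprime if and only if its common zero set has codimension $\ge2$ (the empty set included). In particular, $\Sing_1$ has codimension $\ge2$.

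Let $L_\xi$ be the Lie derivative along the vector field $x\mapsto\rho(\xi)x$. It acts on polynomial differential forms, commutes with $d$, and preserves the grading of $\C[V]$. A non-zero polynomial $f$ is a \emph{semi-invariant} if $L_\xi f\in\C f$ for all $\xi$. It is an \emph{invariant} if $L_\xi f=0$ for all $\xi$, or equivalently if $R_x^*\,df(x)=0$ for all $x$. A semi-invariant is \emph{proper} if it is not an invariant. The algebra of invariants is denoted by $\C[V]^\g$. It contains the homogeneous components of each of its elements.

Finally, we recall the \emph{Jacobian criterion}: regular functions on an irreducible complex affine variety are algebraically independent if and only if their differentials are linearly independent at a generic smooth point.

\section{Degrees of invariants and their Jacobian minors}\label{main}

We now state and prove the three theorems of \cite[Section~5]{BIK}. For the coadjoint representation, the first one is due to A.~Vorontsov \cite{Vor}. The idea of restricting the differentials to a generic line is taken from these two papers.

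\begin{theorem}[Degree bounds]\label{thm1}
If $f_1,\dots,f_m\in\C[V]^\g$ are algebraically independent and $\deg f_1\le\dots\le\deg f_m$, then $m\le q$ and $\deg f_i\ge\sv_i$ for every $i\le m$.
\end{theorem}

\begin{proof}
Choose a generic pair $(a,b)$ with $df_1(a),\dots,df_m(a)$ linearly independent. The covectors $df_i(sa+tb)\in V^*$ are annihilated by $(sR_a+tR_b)^*$, so Lemma~\ref{kernel} gives
\begin{equation}\label{matrix}
df_i(sa+tb)=\sum_{j=1}^q\mu_{ij}(s,t)\,u_j(s,t),\qquad \deg\mu_{ij}\le\deg f_i-\sv_j .
\end{equation}
The rows of the matrix $(\mu_{ij})$ are independent at $(s,t)=(1,0)$, so $m\le q$. If $\deg f_i<\sv_i$, then $\mu_{kj}=0$ whenever $k\le i\le j$. The first $i$ rows are then supported in $i-1$ columns, which is impossible.
\end{proof}

From now on, $f_1,\dots,f_q$ are $q$ algebraically independent invariants, listed in order of non-decreasing degree. We put
\[
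\omega=df_1\wedge\dots\wedge df_q\ne0
\]
and denote by $\Delta$ the greatest common divisor of the coefficients of $\omega$, that is, of the maximal Jacobian minors. The differentials $df_i$ are dependent exactly at the zeros of $\omega$.

\begin{theorem}[On the case of equality]\label{thm2}
Consider the following conditions:
\begin{enumerate}
\item $\deg f_i=\sv_i$ for all $i$;
\item $\sum\deg f_i=\sum\sv_i$;
\item the zero set of $\omega$ has codimension $\ge2$, that is, $\Delta$ is constant;
\item the zero set of $\omega$ lies in $\Sing_1$.
\end{enumerate}
Then $1\Leftrightarrow2\Rightarrow3\Leftrightarrow4$. If the $f_i$ are homogeneous, all four conditions are equivalent.
\end{theorem}

We use two lemmas. The first compares degrees by taking the determinant in \eqref{matrix}.

\begin{lemma}\label{defect}
If the $f_i$ are homogeneous, then $\deg\Delta=\sum\deg f_i-\sum\sv_i$.
\end{lemma}

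\begin{proof}
Write $\omega=\Delta\,\omega_0$. Both factors are homogeneous, and the zero set $Z$ of $\omega_0$ is a cone of codimension $\ge2$. Choose $a$ such that $\omega(a)\ne0$ and $(a,b)$ is generic for almost all $b$. Since $\dim(Z+\C a)<\dim V$, we can take such a vector $b$ outside $Z+\C a$. Then $sa+tb\notin Z$ for $(s,t)\ne(0,0)$. The wedge product of the equalities \eqref{matrix} is
\[
\Delta(sa+tb)\cdot\omega_0(sa+tb)=\det(\mu_{ij})\cdot u_1\wedge\dots\wedge u_q .
\]
The coefficients of $\omega_0(sa+tb)$ are coprime, being binary forms with no common non-trivial zero. The coefficients of $u_1\wedge\dots\wedge u_q$ are also coprime, since they include a power of $s$ and a power of $t$. Hence the non-zero binary forms $\Delta(sa+tb)$ and $\det(\mu_{ij})$ agree up to a constant factor. The first has degree $\deg\Delta$. The second has degree $\sum\deg f_i-\sum\sv_j$, because $\mu_{ij}$ is homogeneous of degree $\deg f_i-\sv_j$.
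\end{proof}

\begin{lemma}\label{division}
Suppose that $\Delta$ is constant. Let $\eta$ be a polynomial $q$-form on $V$ such that $\eta(x)$ vanishes whenever one of its arguments lies in $\Im R_x$. Then $\eta$ is a polynomial multiple of $\omega$.
\end{lemma}

\begin{proof}
For regular $x$, both $\eta(x)$ and $\omega(x)$ are forms of top degree on the $q$-dimensional space $V/\Im R_x$, so they are proportional. Hence $h\eta=g\omega$ for some coprime polynomials $g$ and $h\ne0$. Then $h$ divides every coefficient of $\omega$, so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Theorem~\ref{thm1} gives $1\Leftrightarrow2$. For homogeneous $f_i$, Lemma~\ref{defect} gives $2\Leftrightarrow3$. (For $2\Rightarrow3$ in general, see Section~\ref{inhom}.) The implication $4\Rightarrow3$ holds because $\Sing_1$ has codimension $\ge2$.

To prove $3\Rightarrow4$, take any $r$ columns $c_1(x),\dots,c_r(x)$ of the matrix $R_x$ and put
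\[
\eta(x)(w_1,\dots,w_q)=\frac{\det\bigl(c_1(x),\dots,c_r(x),w_1,\dots,w_q\bigr)}{\mathsf p_\rho(x)} .
\]
Up to sign, the coefficients of $\eta$ are the $r\times r$ minors in these columns divided by $\mathsf p_\rho$. Any $r+1$ vectors of $\Im R_x$ are dependent, so Lemma~\ref{division} applies, and $\eta$ vanishes wherever $\omega$ does. As the columns were arbitrary, every zero of $\omega$ belongs to $\Sing_1$.
\end{proof}

\begin{remark}
The formula of Lemma~\ref{defect} is implicit in \cite{BIK}, where it comes out of the factorization of $\Lambda^rR_x$. What is new here is its direct derivation, which parallels the criterion for a polynomial basis to be minimal \cite{Forney}. The divisibility argument of Lemma~\ref{division} is standard; compare \cite[Section~1]{PPY}.
\end{remark}

\begin{theorem}[On free generation]\label{thm3}
\leavevmode
\begin{enumerate}
\item If $\deg f_i=\sv_i$ for all $i$, then $\C[V]^\g=\C[f_1,\dots,f_q]$.
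\item If $\C[V]^\g=\C[f_1,\dots,f_q]$, the $f_i$ are homogeneous, and $\rho$ has no proper semi-invariants, then $\deg f_i=\sv_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We take the $f_i$ homogeneous and leave the general case to Section~\ref{inhom}. By Theorem~\ref{thm2}, $\Delta$ is constant. Let $f$ be a homogeneous invariant of positive degree. At a generic point $x$, the $df_i$ form a basis of the annihilator of $\Im R_x$. So $df=\sum g_i\,df_i$, where by Cramer's rule
\[
g_i\,\omega=df_1\wedge\dots\wedge df_{i-1}\wedge df\wedge df_{i+1}\wedge\dots\wedge df_q .
\]
By Lemma~\ref{division}, $g_i$ is a polynomial, and it is homogeneous of degree $\deg f-\deg f_i<\deg f$. Applying $L_\xi$ to $df=\sum g_i\,df_i$ gives $\sum(L_\xi g_i)\,df_i=0$, so the $g_i$ are invariants. Evaluating the same equality at $x$ on the vector $x$ gives, by Euler's identity,
\[
(\deg f)\,f=\sum(\deg f_i)\,g_if_i .
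\]
Induction on the degree now shows that $f\in\C[f_1,\dots,f_q]$.

\smallskip
2. By Theorem~\ref{thm2}, it is enough to show that $\Delta$ is constant. Suppose that it has an irreducible factor $p$, and write $\omega=p^k\eta$ with $k\ge1$ and $p\nmid\eta$. From $L_\xi\omega=0$ we get $k(L_\xi p)\eta=-p\,L_\xi\eta$. So $p$ divides $L_\xi p$, and by degree $L_\xi p\in\C p$. Thus $p$ is a semi-invariant, hence an invariant, and $p=P(f_1,\dots,f_q)$. After renumbering, we may assume that $P$ involves its last variable.

The functions $f_1,\dots,f_{q-1}$ remain algebraically independent on the hypersurface $H=\{p=0\}$. Indeed, if $Q(f_1,\dots,f_{q-1})$ vanishes on $H$, it equals $pg$, and $g$ is again an invariant. Therefore $P$ divides $Q$, and since $Q$ does not involve the last variable, $Q=0$.

By the Jacobian criterion, at a generic point of $H$ the covectors $df_1,\dots,df_{q-1}$ are independent on the tangent space to $H$, which is the kernel of $dp\ne0$. So the left-hand side of
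\[
df_1\wedge\dots\wedge df_{q-1}\wedge dp=(\partial_qP)(f_1,\dots,f_q)\,\omega
\]
is non-zero at such a point. The right-hand side vanishes on $H$, a contradiction.
\end{proof}

\begin{remark}
The induction on the Cramer coefficients in part~1 comes from the proof of \cite[Theorem~1.1]{PPY}. Euler's identity replaces the analysis of a minimal algebraic relation carried out there. The constancy of $\Delta$ in part~2 is also known; see \cite[Proposition~5.2]{JS} and compare \cite[Section~5]{OVdB}. Our argument for it is close to that of P.~J\c{e}drzejewicz and J.~Zieli\'nski \cite[Section~2]{JZ}, who describe the irreducible factors of $\Delta$ for arbitrary polynomials.
\end{remark}

\section{Non-homogeneous invariants}\label{inhom}

It remains to remove the homogeneity assumption from the implication $2\Rightarrow3$ of Theorem~\ref{thm2} and from part~1 of Theorem~\ref{thm3}.

Suppose that $\sum\deg f_i=\sum\sv_i$, and let $\bar f_i$ be the top-degree component of $f_i$. Split each $f_i$ into homogeneous components and expand $\omega$. Every term except $d\bar f_1\wedge\dots\wedge d\bar f_q$ involves $q$ invariants whose degrees add up to less than $\sum\sv_i$, so it vanishes by Theorem~\ref{thm1}. Hence
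\[
\omega=d\bar f_1\wedge\dots\wedge d\bar f_q .
\]
The $\bar f_i$ are thus independent homogeneous invariants with the same degrees and the same $\Delta$ as the $f_i$. By Section~\ref{main}, $\Delta$ is constant and the $\bar f_i$ generate $\C[V]^\g$. The top component of any invariant $f$ is then a combination of monomials in the $\bar f_i$ of total degree $\deg f$. Subtracting from $f$ the same combination of monomials in the $f_i$ lowers its degree. By induction, the $f_i$ generate $\C[V]^\g$. This completes the proofs.

\begin{example}\label{ex}
Homogeneity cannot be dropped from the implication $3\Rightarrow2$ of Theorem~\ref{thm2} or from part~2 of Theorem~\ref{thm3}. The zero representation on $\C^2$ has vertical indices $1,1$ and no proper semi-invariants. The invariants $f_1=x$ and $f_2=y+x^2$ generate $\C[x,y]$, and $\omega=dx\wedge dy$ vanishes nowhere. Nevertheless, $\deg f_2=2$.
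\end{example}

\end{document}
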